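\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Dyn}{\mathcal{D}yn}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the invariance theorem for multicritical parabolic renormalization}
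\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ch\'eritat and Roesch proved that if a parabolic map acts on its immediate basin as a composition of finite Blaschke products, then so does its parabolic renormalization, and they described how the degrees of the factors can change.
We give a short proof of their theorem, for all rational rotation numbers, using only Fatou coordinates and elementary complex analysis.
It rests on a description of the renormalized map over an arbitrary simply connected domain of $\C^*$.
This description does not involve the dynamics of the renormalized map, and so it also answers their question about cover-equivalent maps.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The Fatou coordinates of a map $f$ with a parabolic fixed point produce a new map $Rf$, the parabolic renormalization of $f$.
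To iterate $R$, one needs classes of maps that it preserves.
Shishikura \cite{Shi98,Shi00} showed that the maps acting on their immediate basin as a quadratic Blaschke product form such a class; see also Lanford and Yampolsky \cite{LY}, and Ch\'eritat \cite{Che} for unicritical maps of higher degree.
In these cases $Rf$ has a single critical value, which forces it to have finite degree on its immediate basin.

With several critical values this argument fails, since a branched covering of the disk with two critical values can have infinite degree.
Ch\'eritat and Roesch \cite{CR} overcame the difficulty.
They introduced the class $\Dyn_\tau$ of maps modelled on their immediate basin by a composition of Blaschke products with list of degrees $\tau$, and proved the following (the terms are recalled in Section~\ref{sec:def}).

\begin{theorem}[Ch\'eritat and Roesch, {\cite[Theorem~2.18]{CR}}]\label{thm:CR}
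Let $f\in\Dyn_\tau$.
The set of attracting axes of $Rf$ at $0$ is not empty.
On the immediate basin of each such axis $A$, the map $Rf$ is conjugate to an element of some $\mathcal B_{\tau[A]}$, where the $\tau[A]$ form a disjoint collection of descendants of $\tau$.
\end{theorem}

Their proof, the only one we know of, has three stages.
First, $Rf$ is shown to be of finite type, either by adapting \cite{Shi98} or from results of Epstein \cite{Eps} and of Ch\'eritat and Le Meur \cite{CLM}.
Next, the domain of $Rf$ is shown to be simply connected.
Finally, an immediate basin of $Rf$ is \emph{pushed forward} to the dynamical plane of $f$ by the repelling Fatou parametrization.
This gives a chain of sets $V_n$, the virtual basins, a notion going back to Douady and Lavaurs \cite{Dou,Lav}.
The delicate part is to prove, by lifting paths and loops along backward orbits, that each $V_n$ is simply connected and that $f:V_n\to V_{n+1}$ is proper.

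\subsection{Summary of results}

We prove Theorem~\ref{thm:CR} together with its extensions to other rotation numbers \cite[Theorems~5.1 and~5.2]{CR}.
We also answer positively the question that closes \cite[Section~5]{CR}.

The simplification comes from two changes.
The first is to define the $V_n$ by \emph{pulling back} under the attracting Fatou coordinate, an option that \cite[Section~4.5]{CR} mentions and does not take.
Simple connectivity and properness are then immediate.
Hence, from the start, all but finitely many of the maps $V_n\to V_{n+1}$ are known to be isomorphisms.
Inverse branches of $f$ are thus available on a whole virtual basin, and one application of Montel's theorem replaces the lifting of paths along backward orbits.

The second change is to perform this construction over any simply connected domain of $\C^*$, not only over a basin.
The resulting Proposition~\ref{prop:cov} yields in a few lines that $Rf$ has petals and that its immediate basins are simply connected.
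The first two stages of the proof in \cite{CR} are then unnecessary, and singular values never appear.

Several ingredients are borrowed.
From \cite{CR} we keep the factorization of $Rf$ through a chain of disjoint domains, the count of critical points along the chain, and the argument for injectivity of the attracting coordinate at its far end.
Our use of normal families is a form of the shrinking lemma \cite{LM}; it is applied to small disks in Shishikura's proof of the covering property of horn maps, as presented in \cite[Appendix~C]{CR}.
Lifting a path after translating it into a petal belongs to the classical proof of Fatou's theorem on singular values (see \cite{Che}).
Lemmas~\ref{lem:model}, \ref{lem:disk} and~\ref{lem:proper} are known, and we include their proofs.
No result of \cite{CR} is assumed.

\section{Definitions and main result}\label{sec:def}

A \emph{disk} is a domain of $\C$ conformally isomorphic to the unit disk $\D$.
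Every simply connected domain of $\C^*$ is a disk.
Critical points are counted with multiplicity.

\subsection{Parabolic fixed points}

Let $f$ be holomorphic on an open set $\dom f\ni 0$, with $f(0)=0$, $f'(0)=1$ and $f\neq\id$ near $0$.
We use the following standard facts \cite[\S10]{Mil}.

The \emph{basin} of $f$ is the set of points whose orbit converges to $0$ without reaching it.
It is the disjoint union of finitely many open sets, the basins of the attracting axes.
The basin of an axis $A$ carries a holomorphic function $\phi$, the \emph{attracting Fatou coordinate}, with $\phi\circ f=\phi+1$.
It contains a \emph{petal} $P$: a domain with $f(P)\subset P$, which $\phi$ maps isomorphically onto a right half-plane, and into which every compact subset of the basin of $A$ is sent by all high iterates of $f$.
The \emph{immediate basin} $B^*_f(A)$ is the component of the basin that contains $P$.

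Repelling axes and petals are the attracting axes and petals of the local inverse of $f$ at $0$.
A repelling petal $P_\rep$ is the image of a left half-plane under an isomorphism $\psi_0$ that conjugates $u\mapsto u-1$ to this local inverse.
The \emph{repelling parametrization} is
\[\psi(u)=f^k(\psi_0(u-k))\qquad(k\text{ large}),\]
defined wherever the right-hand side makes sense.
It satisfies $\psi(u+1)=f(\psi(u))$.

Now let $F$ fix $0$ with multiplier $e^{2\pi ip/q}$, with $p/q$ in lowest terms, and suppose $F^q\neq\id$ near $0$.
The basin, axes, petals and immediate basins of $F$ are those of $F^q$.
The basin equals its own preimage under $F$, and $F$ sends $B^*_F(A)$ into $B^*_F(A')$, where $A'=e^{2\pi ip/q}A$.

\subsection{Parabolic renormalization}\label{sub:ren}

Let $f$ be tangent to the identity as above.
Fix an attracting axis, with immediate basin $B$, petal $P$ and coordinate $\phi$.
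Fix a sign $\pm$, and let $\psi$ belong to the repelling axis that comes just before (sign $+$) or just after (sign $-$) in counterclockwise order.
The domain of $\phi\circ\psi$ is invariant under integer translations and contains a half-plane $\{\pm\Im u>M\}$.
Let $\Omega$ be its component containing this half-plane, and let
\[h=\phi\circ\psi|_\Omega\]
be the lifted horn map.
Then $\Omega+1=\Omega$ and $h(u+1)=h(u)+1$.
The set $\psi(\Omega)$ is connected, lies in the basin of the axis and is forward invariant, so it meets $P$. Hence
\begin{equation}\label{eq:inB}
\psi(\Omega)\subset B .
\end{equation}

Put $E(u)=e^{\pm2\pi iu}$.
The relation $F\circ E=E\circ h$ defines a map $F$ on $E(\Omega)$.
It extends holomorphically to $\dom F=E(\Omega)\cup\{0\}$, with $F(0)=0$ and $F'(0)\neq0$ \cite{Eca,Vor}.
Adding a constant to $\phi$, we arrange that $F'(0)=e^{2\pi ip/q}$.
The map $F$, well defined up to linear conjugacy, is the \emph{parabolic renormalization} $R_{p/q,\pm}f$.
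One writes $Rf=R_{0/1,+}f$.

\subsection{Blaschke models and composition types}

A \emph{composition type} $\tau=d_m\circ\cdots\circ d_1$ is a finite list of integers $d_j\geq2$.
A map between two disks \emph{has type $\tau$} if, in Riemann coordinates, it equals $G_m\circ\cdots\circ G_1$ with $G_j$ a Blaschke product of degree $d_j$.
The choice of coordinates does not matter.
We allow the empty type, which is the type of isomorphisms.

Following \cite{CR}, $\mathcal B_\tau$ denotes the set of Blaschke products of type $\tau$ that have, on the unit circle, a parabolic fixed point with two attracting axes.
The class $\Dyn_\tau$ consists of the maps $f(z)=z+az^2+\cdots$, $a\neq0$, that are conjugate on their immediate basin to an element of $\mathcal B_\tau$.
The condition on the circle is automatic, by the next lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:model}
If a map tangent to the identity is conjugate, on one of its immediate basins, to a finite Blaschke product $G$, then $\deg G\geq2$ and $G$ has on the unit circle a parabolic fixed point with exactly two attracting axes.
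\end{lemma}

\begin{definition}
A finite family of types is \emph{gleaned from} $\tau=d_m\circ\cdots\circ d_1$ if each entry $e$ of each member of the family can be assigned an index in $\{1,\dots,m\}$ in such a way that, for every $j$,
\[\sum_{e\text{ assigned to }j}(e-1)\leq d_j-1 .\]
\end{definition}

What \cite{CR} calls a \emph{disjoint collection of descendants} of $\tau$ is a family of non-empty types gleaned from $\tau$.
A \emph{descendant} is the case of a family with one member.

\subsection{Main result}

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{sub:ren}, suppose that $B$ is a disk and that $f:B\to B$ has type $\tau=d_m\circ\cdots\circ d_1$, $m\geq1$.
Let $F=R_{p/q,\pm}f$.
\begin{enumerate}
\item The map $F^q$ is not the identity near $0$, so $F$ has attracting axes.
\item The immediate basins of $F$ are disks, and the maps $F:B^*_F(A)\to B^*_F(A')$ have types $\tau[A]$ that form a family gleaned from $\tau$.
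\item For each cycle $A_0,\dots,A_{q-1}$ of attracting axes, the concatenation $\tau'=\tau[A_{q-1}]\circ\cdots\circ\tau[A_0]$ is not empty, and $F^q$ is conjugate on $B^*_F(A_0)$ to an element of $\mathcal B_{\tau'}$.
\end{enumerate}
\end{theorem}

For $f\in\Dyn_\tau$ and $q=1$ this gives Theorem~\ref{thm:CR}, and for general $q$ it gives \cite[Theorem~5.1]{CR}.
In the latter statement empty types have to be allowed, since at most $\sum_j(d_j-1)$ of the $\tau[A]$ are non-empty.

\section{Tools}

We need three elementary facts about components of preimages.

\begin{remark}\label{rem:comp}
Let $g$ be holomorphic, $O$ an open set and $C$ a component of $g^{-1}(O)$.
If $O'$ is the component of $O$ containing $g(C)$, then $C$ is a component of $g^{-1}(O')$, because $C\subset g^{-1}(O')\subset g^{-1}(O)$.
\end{remark}

\begin{lemma}\label{lem:disk}
Let $X$ and $D$ be disks and $g:X\to\C$ a holomorphic function.
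Every component $C$ of $g^{-1}(D)$ is a disk.
\end{lemma}
\begin{proof}
Let $\gamma$ be a simple closed polygon in $C$ and $J\subset X$ the domain it encloses.
If $w\notin D$, then $g\circ\gamma$ has index $0$ about $w$, so $g$ omits $w$ on $J$ by the argument principle.
Thus $g(\overline J)\subset D$, and $J\subset C$.
\end{proof}

\begin{lemma}\label{lem:proper}
Suppose moreover that $g:X\to X$ is proper and $D\subset X$.
Then, in Riemann coordinates, $g:C\to D$ is a Blaschke product of degree $1+c$, where $c$ is the number of critical points of $g$ in $C$.
\end{lemma}
\begin{proof}
As $C$ is closed in $g^{-1}(D)$, the map $g:C\to D$ is proper.
The proper holomorphic self-maps of $\D$ are the finite Blaschke products, and one of degree $d$ has $d-1$ critical points in $\D$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Outline of the proof}

\begin{definition}
A holomorphic map $F$ has property $\Cov(\tau)$ if the following holds.
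For every finite family of pairwise disjoint disks $D_i\subset\C^*$ and every choice of a component $C_i$ of each $F^{-1}(D_i)$, the $C_i$ are disks, and the maps $F:C_i\to D_i$ have types that form a family gleaned from $\tau$.
\end{definition}

\begin{proposition}\label{prop:cov}
Under the hypotheses of Theorem~\ref{thm:main}, $F$ has property $\Cov(\tau)$.
\end{proposition}

\begin{proposition}\label{prop:dyn}
Let $F$ be any holomorphic map with property $\Cov(\tau)$ such that $F(0)=0$, $F'(0)=e^{2\pi ip/q}$ and $\dom F\neq\C$.
Then $F$ satisfies the three conclusions of Theorem~\ref{thm:main}.
\end{proposition}

Together they prove Theorem~\ref{thm:main}.
Indeed, $\psi$ is not constant and maps $\Omega$ into the disk $B$, so $\Omega\neq\C$ by Liouville's theorem, and therefore $\dom F\neq\C$.

\subsection{Covering properties of the renormalized map}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
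Consider first one disk $D\subset\C^*$ and a component $C$ of $F^{-1}(D)$.
The set $E^{-1}(D)$ is a disjoint union of disks $\wt D+n$, $n\in\Z$, each mapped isomorphically onto $D$.
Since $h(u+1)=h(u)+1$, each point of $F^{-1}(D)$ has exactly one $E$-preimage in $h^{-1}(\wt D)$.
So $E:h^{-1}(\wt D)\to F^{-1}(D)$ is an isomorphism, and it identifies $F:C\to D$ with $h:U\to\wt D$ for some component $U$ of $h^{-1}(\wt D)$.
Fix $u_0\in U$.

\medskip\noindent\textit{1. The chain.}
Write $f|_B=g_m\circ\cdots\circ g_1$ with $g_j:B\to B$ proper of degree $d_j$, and extend the indices to $\Z$ by $g_{t+m}=g_t$.
Define points $z_t\in B$ and functions $\phi_t:B\to\C$, for $t\in\Z$, by
\[z_{nm}=\psi(u_0+n),\quad z_t=g_t(z_{t-1}),\qquad
\phi_{nm}=\phi-n,\quad \phi_{t-1}=\phi_t\circ g_t .\]
The functional equations of $\psi$ and $\phi$ make these rules consistent.
We have $\phi_{t+m}=\phi_t-1$ and $\phi_t(z_t)=h(u_0)\in\wt D$. Let
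\[W_t=\text{the component of }\phi_t^{-1}(\wt D)\text{ containing }z_t .\]
By Lemma~\ref{lem:disk}, $W_t$ is a disk.
By Remark~\ref{rem:comp}, $W_{t-1}$ is a component of $g_t^{-1}(W_t)$.
By Lemma~\ref{lem:proper}, $g_t:W_{t-1}\to W_t$ is in Riemann coordinates a Blaschke product of degree $1+c_t$, where $c_t$ is the number of critical points of $g_t$ in $W_{t-1}$.

Fix $j\in\{1,\dots,m\}$.
The function $\phi_{j-1}$ sends $W_{j-1+nm}$ into $\wt D+n$, so the disks $W_{j-1+nm}$, $n\in\Z$, are pairwise disjoint.
Since $g_j$ has $d_j-1$ critical points,
\begin{equation}\label{eq:count}
\sum_{t\equiv j\bmod m}c_t\leq d_j-1 .
\end{equation}
In particular, only finitely many $c_t$ are non-zero.
Put $V_n=W_{nm}$; this is the component of $B\cap\phi^{-1}(\wt D+n)$ containing $\psi(u_0+n)$.
Choose $N\geq1$ such that $f:V_n\to V_{n+1}$ is an isomorphism whenever $|n|\geq N$.

Let $\theta(u)=\psi(u-N)$.
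By \eqref{eq:inB} and connectedness, $\theta(U)\subset V_{-N}$.
So $h|_U$ is the composition
\begin{equation}\label{eq:factor}
U\xrightarrow{\ \theta\ }V_{-N}\xrightarrow{\ f^{2N}\ }V_N\xrightarrow{\ \phi-N\ }\wt D .
\end{equation}
We show that the two outer arrows are isomorphisms.

\medskip\noindent\textit{2. The attracting end.}
Two distinct points of $V_N$ have distinct images under every iterate of $f$, and these images end up in $P$, where $\phi$ is injective.
So $\phi$ is injective on $V_N$.

Given $w\in\wt D$, join $h(u_0)$ to $w$ by a path $\alpha$ in $\wt D$.
For large $n$ we have $\alpha+n\subset\phi(P)$ and $\psi(u_0+n)\in P$.
The path $(\phi|_P)^{-1}(\alpha+n)$ then starts at $\psi(u_0+n)$, so it lies in $V_n=f^{n-N}(V_N)$.
Hence $w\in\phi(V_n)-n=\phi(V_N)-N$.

\medskip\noindent\textit{3. The repelling end.}
For $k\geq N$, let $\gamma_k:V_{-N}\to V_{-k}$ be the inverse of $f^{k-N}$.
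These maps take their values in the disk $B\subset\C^*$, so they form a normal family and have no zeros.
At the point $x=\theta(u_0)$ we have $\gamma_k(x)=\psi(u_0-k)\to0$.
By Hurwitz's theorem, $\gamma_k\to0$ locally uniformly.

Let $K\subset V_{-N}$ be a compact connected set containing $x$.
For all large $k$, the map $\gamma_{k+1}|_K$ is therefore $\gamma_k|_K$ followed by the local inverse of $f$ at $0$, and $\gamma_k(K)$ lies in the basin of this local inverse.
Being connected, it lies in the basin of a single axis.
This is the axis of $P_\rep$, because $\gamma_k(x)\in P_\rep$ for large $k$.
By compactness, $\gamma_k(K)\subset P_\rep$ for all large $k$, and then
\[\chi=\psi_0^{-1}\circ\gamma_k+k\]
is defined on $K$ and independent of $k$.
Exhausting $V_{-N}$ by such sets $K$, we get a holomorphic function $\chi$ on $V_{-N}$ with
\[\chi(x)=u_0,\qquad \psi(\chi(z)-N)=f^{k-N}(\gamma_k(z))=z .\]
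Thus $\phi\circ\psi\circ\chi=\phi+N$ is defined on $V_{-N}$ and takes its values in $\wt D$.
The image of $\chi$ is connected and contains $u_0$, so it lies in $\Omega$, and then in $U$.
Since $\theta\circ\chi=\id$, we have $\chi\circ\theta=\id$ on the open set $\chi(V_{-N})$, hence on $U$ by the identity theorem.
So $\theta:U\to V_{-N}$ is an isomorphism.

\medskip\noindent\textit{4. Conclusion.}
It follows that $U$, and hence $C$, is a disk.
The middle arrow of \eqref{eq:factor} is the composition of the maps $g_t:W_{t-1}\to W_t$ for $-Nm<t\leq Nm$.
So $F:C\to D$ has the type whose entries are the numbers $1+c_t$ with $c_t\neq0$, ordered by $t$.
Assign to the entry $1+c_t$ the index $j\equiv t\bmod m$.

For a family of pairwise disjoint disks $D_i$, the disks $\wt D_i+n$ are pairwise disjoint as both $i$ and $n$ vary.
The functions $\phi_t$ do not depend on $i$, so the proof of \eqref{eq:count} gives the same bound for the sum taken over all the chains together.
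This is $\Cov(\tau)$.
\end{proof}

\subsection{The immediate basins}

\begin{proof}[Proof of Proposition~\ref{prop:dyn}]
Since $F(0)=0$, preimages of subsets of $\C^*$ lie in $\C^*$.
By $\Cov(\tau)$, Remark~\ref{rem:comp} and induction on $n$:
\begin{itemize}
\item[$(*)$] if $D\subset\C^*$ is a disk, every component of $F^{-n}(D)$ is a disk, which $F^n$ maps onto $D$.
\end{itemize}

1. Suppose that $F^q=\id$ near $0$.
Take $z\in\C\setminus\dom F$ and let $D$ be the half-plane $\{w:\Re(w/z)>0\}$.
For small $\varepsilon>0$, let $C$ be the component of $F^{-q}(D)$ containing $\varepsilon z$.
Then $F^q=\id$ on $C$, so $C=D$ by $(*)$.
This gives $z\in C\subset\dom F$, a contradiction.

2. A loop in $B^*_F(A)$ is mapped into a petal $Q$ of $A$ by some $F^n$, so it lies in a component of $F^{-n}(Q)$.
By $(*)$ this component is a disk, and it is contained in the basin, hence in $B^*_F(A)$.
So $B^*_F(A)\subset\C^*$ is simply connected, and is a disk.
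By Remark~\ref{rem:comp} applied to the basin, $B^*_F(A)$ is a component of $F^{-1}(B^*_F(A'))$.
The disks $B^*_F(A')$ are pairwise disjoint as $A$ varies, so $\Cov(\tau)$ provides the types $\tau[A]$.

3. The self-map $F^q$ of $B^*_F(A_0)$ has type $\tau'$, so it is conjugate to a Blaschke product $G$ of type $\tau'$.
By Lemma~\ref{lem:model}, $\tau'$ is not empty and $G\in\mathcal B_{\tau'}$.
\end{proof}

\section{Two generalisations}

Suppose that $f$ has multiplier $e^{2\pi ir/s}$ at $0$, with $r/s$ in lowest terms, and a single cycle of attracting axes.
Then $R_{p/q,\pm}f$ is defined as the renormalization of $f^s$ at one of these axes.%
\footnote{It makes no difference whether one discards the components of the domain that do not contain $0$. The immediate basins are connected and have $0$ on their boundary, so they avoid those components.}
The next statement contains \cite[Theorem~5.2]{CR}.

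\begin{corollary}
If one of the immediate basins of $f$ is a disk on which $f^s$ has type $\tau$, then $R_{p/q,\pm}f$ satisfies the conclusions of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
If $\phi$ and $\psi_0$ belong to a pair of adjacent axes, then $\phi\circ f^{s-1}-1$ and $f\circ\psi_0$ play the same roles for the image of this pair under $f$.
Their composition agrees with $\phi\circ\psi_0$ on a left half-plane, domains included.
By periodicity, the two pairs give the same horn map.
So the renormalization does not depend on the attracting axis, and we apply Theorem~\ref{thm:main} to $f^s$ at the given immediate basin.
\end{proof}

Two maps are \emph{cover-equivalent} if they differ by precomposition with a conformal isomorphism between their domains.
Ch\'eritat and Roesch ask whether a parabolic map with one cycle of attracting axes, cover-equivalent to the renormalization of a map in $\Dyn_\tau$, must have as its type a descendant of $\tau$.
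It must.

\begin{corollary}
Let $F$ be as in Theorem~\ref{thm:main}.
Let $\wt F$ be defined on an open subset of $\C$, be cover-equivalent to $F$, and fix $0$ with multiplier $e^{2\pi ip'/q'}$.
Then $\wt F$ satisfies the conclusions of Theorem~\ref{thm:main}, with $p'/q'$ in place of $p/q$.
In particular, on each immediate basin, $\wt F^{q'}$ is conjugate to an element of $\mathcal B_{\tau'}$ for a descendant $\tau'$ of $\tau$.
\end{corollary}
\begin{proof}
Property $\Cov(\tau)$ is invariant under cover-equivalence.
Moreover $\dom\wt F\neq\C$, because $\dom F\neq\C$ and injective entire functions are onto.
Apply Proposition~\ref{prop:dyn}.
\end{proof}

\appendix

\section{Proof of \texorpdfstring{Lemma~\ref{lem:model}}{the lemma on Blaschke models}}\label{app}

As in \cite[Expos\'e~IX]{DH} and \cite[Appendix~A]{CR}, we use the fact that the hyperbolic distance between consecutive points of an orbit tends to $0$.

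The map $G$ has no fixed point in $\D$.
By the Denjoy--Wolff theorem \cite[\S5]{Mil}, its orbits in $\D$ converge to a point of the circle, which is fixed by continuity.
Conjugate by a M\"obius map sending $\D$ to the upper half-plane $\HH$ and this point to $\infty$.
A real rational map that preserves $\HH$ and fixes $\infty$ has the form
\[G(w)=aw+b-\sum_{j=1}^{\deg G-1}\frac{\rho_j}{w-x_j},\qquad a>0,\quad\rho_j>0,\quad b,x_j\in\R .\]
The inverse of the Fatou coordinate on a petal gives a holomorphic map from a right half-plane to $\HH$ that sends the large integers $n$ to an orbit $(w_n)$ of $G$.
The hyperbolic distance from $n$ to $n+1$ in the right half-plane tends to $0$.
By the Schwarz--Pick lemma, so does the distance from $w_n$ to $w_{n+1}$ in $\HH$, that is,
\begin{equation}\label{eq:step}
|w_{n+1}-w_n|=o(\Im w_n).
\end{equation}
Hence $w_{n+1}/w_n\to1$, and $a=1$ since $w_n\to\infty$.
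Then $w_{n+1}-w_n\to b$.
If $b\neq0$, we get $w_n\sim nb$ and
\[\frac{\Im w_{n+1}}{\Im w_n}=1+\sum_j\frac{\rho_j}{|w_n-x_j|^2}=1+O(n^{-2}),\]
so $\Im w_n$ is bounded, contrary to \eqref{eq:step}.
Thus $b=0$.
As $G\neq\id$, we have $\deg G\geq2$ and $\rho=\sum_j\rho_j>0$.
In the coordinate $z=1/w$, the map $G$ reads $z+\rho z^3+O(z^4)$, which has exactly two attracting axes. \qed

\end{document}
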